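\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Condensers with touching plates]{A direct proof of the solvability of the constrained minimum Riesz energy problem for a generalized condenser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuglede and Zorii proved that the weighted minimum $\alpha$-Riesz energy problem, $\alpha\in(0,2]$, for a condenser with touching plates in $\mathbb R^n$, $n\geqslant3$, is solvable if the charges on the positive plates are dominated by bounded measures of finite energy, the negative plate is not $\alpha$-thin at infinity, and the total charge is zero. Their proof passes through the $\alpha$-Green kernel and its perfectness. We give a short proof which uses the Riesz kernel alone. By dominated convergence, the charges on the positive plates form a compact set in the energy norm. The charge on the negative plate is then obtained by orthogonal projection, and an averaging of equilibrium measures shows that it has the required mass. The same proof covers Borel positive plates and external fields which are neither semicontinuous nor bounded from below.
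\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the existence of minimizers in a {\it constrained Gauss variational problem\/} for the {\it $\alpha$-Riesz kernel\/} $\kappa_\alpha(x,y)=|x-y|^{\alpha-n}$ on $\mathbb R^n$, where $n\geqslant3$ and $\alpha\in(0,2]$. The conductor is a {\it generalized condenser\/} with a closed negative plate $A_p$ and positive plates $A_1,\dots,A_{p-1}$ lying in $D:=\mathbb R^n\setminus A_p$. Each $A_i$ carries a positive measure $\mu^i$ of prescribed mass, and one minimizes the energy of $\mu^1+\dots+\mu^{p-1}-\mu^p$ in the presence of an external field.

Since the positive plates may reach $\partial D$, opposite charges can approach one another and cancel in the limit, and a minimizer need not exist \cite[Theorem~5.2]{FZ}. The main theorem of Fuglede and Zorii \cite[Theorem~7.1]{FZ} says that this is prevented by constraints $\mu^j\leqslant\xi^j$, $j<p$, where the $\xi^j$ are bounded and of finite energy, provided that $A_p$ is not $\alpha$-thin at infinity and the total charge is zero. Moreover, the negative component of each minimizer is the balayage of the sum of the positive ones. We give a simpler proof of this theorem, under somewhat weaker hypotheses (Theorem~\ref{th-main} and Remark~\ref{rem-cases}). The further results of \cite{FZ}, on sharpness and on the potentials and supports of the minimizers, are not treated here.

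Upper constraints go back to Rakhmanov \cite{R} and to Dragnev and Saff \cite{DS} in the logarithmic case; see \cite{CDLO} for recent work on a single conductor and Riesz kernels. Condensers with separated plates were studied in \cite{Z1}, and those whose oppositely charged closed plates meet in a set of zero capacity in \cite{DFHSZ1}. The work closest to \cite{FZ} is that of Dragnev, Fuglede, Hardin, Saff and Zorii \cite{DFHSZ2}, which contains the case $p=2$. In both papers the problem is transferred to the $\alpha$-Green kernel of $D$. There a minimizing sequence is shown to be strong Cauchy and to have a vague cluster point of full mass, and strong convergence is deduced from the {\it perfectness\/} of the Green kernel \cite[Theorem~4.11]{FZ1}. The transfer itself requires balayage of Dirac measures and the integral representation of balayage, also developed in \cite{FZ1}. The later paper \cite{FZ2}, which admits more general constraints for a weaker notion of energy, likewise relies on perfectness.

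Our approach rests on the observation that no completeness theorem is needed to obtain the limit: {\it the positive measures dominated by a bounded measure of finite energy form a compact set in the energy norm\/} (Lemma~\ref{l-comp}). So the positive components of any minimizing sequence have a strongly convergent subsequence. The negative components need not be shown to converge, since the balayage of the limit does at least as well as any of them. It remains to know that balayage preserves mass, which we derive directly from Wiener's series (Lemma~\ref{l-mass}). These two lemmas and the few lines of Section~\ref{sec-proof} make up the whole proof. From potential theory we quote only classical facts: the energy principle, the equilibrium measure of a compact set, Wiener's criterion, and the existence of balayage for measures of finite energy, the last being needed already to state the theorem. The Green kernel, balayage of measures of infinite energy and the vague topology do not occur in the argument.

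The idea of replacing the negative component by a balayage is taken from \cite{DFHSZ2,FZ}. Weak compactness of bounded densities is a standard tool in other constrained variational problems, see e.g.\ \cite{BCT,KM}. The statement of Lemma~\ref{l-mass} is known, and its sources are given in Remark~\ref{rem-mass}.

\section{Preliminaries}\label{sec-prel}

Fix $n\geqslant3$ and $\alpha\in(0,2]$, and write $\kappa:=\kappa_\alpha$. All measures are Radon measures on $\mathbb R^n$, and $\mu$ is {\it bounded\/} if $|\mu|(\mathbb R^n)<\infty$. Whenever the integrals make sense, put
\[\langle f,\mu\rangle:=\int f\,d\mu,\qquad\kappa(x,\mu):=\int\kappa(x,y)\,d\mu(y),\qquad\kappa(\mu,\nu):=\int\kappa(x,\mu)\,d\nu(x).\]
The signed measures with $\kappa(|\mu|,|\mu|)<\infty$ form a pre-Hilbert space $\mathcal E$ with the inner product $\kappa(\mu,\nu)$ and the norm $\|\mu\|:=\sqrt{\kappa(\mu,\mu)}$ \cite[Chapter~I]{L}. Let $\mathcal E^+$ be the cone of its positive elements, and let $\mathcal E^+(Q)$ consist of those carried by a Borel set $Q$.

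We denote the inner $\alpha$-Riesz capacity by $c_\alpha$, and `n.e.' means `outside a set with $c_\alpha=0$'. A Borel set with $c_\alpha=0$ is negligible for every measure in $\mathcal E$. Every compact set $K$ has an {\it equilibrium measure\/} $\gamma_K\in\mathcal E^+(K)$ \cite[Chapter~II]{L}, equal to $0$ if $c_\alpha(K)=0$. We use only the properties
\begin{equation}\label{equi}\gamma_K(K)=c_\alpha(K),\qquad\kappa(\cdot,\gamma_K)\leqslant1\text{ \ on \ }\mathbb R^n.\end{equation}

\begin{lemma}\label{l-comp}Let $\xi\in\mathcal E^+$ be bounded. Every sequence of measures $0\leqslant\mu_k\leqslant\xi$ has a subsequence along which, for some measure $0\leqslant\mu\leqslant\xi$,
\begin{itemize}
\item[\rm(a)] $\mu_k(\mathbb R^n)\to\mu(\mathbb R^n)$;
\item[\rm(b)] $\|\mu_k-\mu\|\to0$;
\item[\rm(c)] $\langle f,\mu\rangle\leqslant\liminf\,\langle f,\mu_k\rangle$ for every Borel $f:\mathbb R^n\to[-\infty,\infty]$ with $\langle f^-,\xi\rangle<\infty$.
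\end{itemize}
\end{lemma}

\begin{proof}Write $\mu_k=h_k\xi$ with $0\leqslant h_k\leqslant1$. As $L^1(\xi)$ is separable, a subsequence of $(h_k)$ converges weak$^*$ in $L^\infty(\xi)$ to some $h$ with $0\leqslant h\leqslant1$. Along it, with $\mu:=h\xi$,
\begin{equation}\label{weak}\langle\varphi,\mu_k\rangle\to\langle\varphi,\mu\rangle\text{ \ for every \ }\varphi\in L^1(\xi).\end{equation}
The three assertions come from three choices of $\varphi$. The choice $\varphi=1$ gives (a).

Since $\xi$ has finite energy, $\kappa(\cdot,\xi)\in L^1(\xi)$. In particular, for $\xi$-a.e.\ $x$ we may take $\varphi=\kappa(x,\cdot)$, and we get $\kappa(x,\mu_k-\mu)\to0$. As $|\mu_k-\mu|\leqslant\xi$, these potentials are majorized in modulus by $\kappa(x,\xi)$. By dominated convergence,
\[\|\mu_k-\mu\|^2\leqslant\int|\kappa(x,\mu_k-\mu)|\,d\xi(x)\to0,\]
which is (b).

Finally, $\varphi=\min(f,t)$ with $t\in(0,\infty)$ gives $\langle\min(f,t),\mu\rangle\leqslant\liminf\,\langle f,\mu_k\rangle$. Letting $t\uparrow\infty$, we obtain (c) by monotone convergence.\end{proof}

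\section{$\alpha$-Riesz balayage and thinness at infinity}\label{sec-bal}

Let $F\subset\mathbb R^n$ be closed. For every $\mu\in\mathcal E^+$ there is $\mu'\in\mathcal E^+(F)$, the {\it balayage\/} of $\mu$ onto $F$, such that $\kappa(\cdot,\mu')=\kappa(\cdot,\mu)$ n.e.\ on $F$ (see \cite{C} for $\alpha=2$, \cite[Chapter~IV, Section~5]{L}, or \cite[Theorem~3.1]{FZ1}). Integrating this equality gives
\begin{equation}\label{orth}\kappa(\mu-\mu',\theta)=0\text{ \ for all \ }\theta\in\mathcal E^+(F).\end{equation}
In particular $\mu-\mu'$ is orthogonal to $\mu'-\theta$, so that
\begin{equation}\label{pyth}\|\mu-\theta\|^2=\|\mu-\mu'\|^2+\|\mu'-\theta\|^2\text{ \ for all \ }\theta\in\mathcal E^+(F).\end{equation}
Thus (\ref{orth}) determines $\mu'$ within $\mathcal E^+(F)$, and hence $\mu\mapsto\mu'$ is additive. For a signed $\zeta\in\mathcal E$ one puts $\zeta':=(\zeta^+)'-(\zeta^-)'$.

The set $F$ is {\it $\alpha$-thin at infinity\/} if it is compact or if $0$ is an $\alpha$-irregular point of its image under the inversion $x\mapsto x/|x|^2$. By Wiener's criterion \cite[Theorem~5.2]{L}, $F$ is {\it not\/} $\alpha$-thin at infinity if and only if\footnote{The inversion multiplies distances within $F_k$ by factors between $4^{-k-1}$ and $4^{-k}$, hence $c_\alpha(F_k)$ by a factor comparable to $4^{-k(n-\alpha)}$. So it turns Wiener's series at $0$ into (\ref{wiener}); see also \cite[Section~3]{FZ2}. By subadditivity, it does not matter whether the shells are closed or half-open.}
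\begin{equation}\label{wiener}\sum_{k\geqslant1}\,\frac{c_\alpha(F_k)}{2^{k(n-\alpha)}}=\infty,\text{ \ where \ }F_k:=F\cap\{2^k\leqslant|x|\leqslant2^{k+1}\}.\end{equation}

\begin{lemma}\label{l-mass}If $F$ is not $\alpha$-thin at infinity, then $\mu'(\mathbb R^n)=\mu(\mathbb R^n)$ for every bounded $\mu\in\mathcal E^+$.\end{lemma}

\begin{proof}We approximate the constant $1$ by potentials of measures on $F$. Put $\gamma_k:=\gamma_{F_k}$ and $w_k:=\kappa(0,\gamma_k)$. By (\ref{equi}), $w_k\geqslant2^{-(k+1)(n-\alpha)}c_\alpha(F_k)$, so $W_m:=w_1+\dots+w_m\uparrow\infty$ by (\ref{wiener}). For $m$ so large that $W_m\geqslant1$, define
\[\theta_m:=(\gamma_1+\dots+\gamma_m)/W_m\in\mathcal E^+(F).\]
Fix $y\in\mathbb R^n$. Since $|x-y|/|x|\to1$ as $|x|\to\infty$, we have $\kappa(y,\gamma_k)=(1+o(1))w_k$ as $k\to\infty$. All the $\kappa(y,\gamma_k)$ are finite and $W_m\to\infty$, and therefore
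\begin{equation}\label{lim}\kappa(y,\theta_m)\to1\text{ \ as \ }m\to\infty.\end{equation}
There are at most three $k$ with $2^{k-1}<|y|<2^{k+2}$, and for them $\kappa(y,\gamma_k)\leqslant1$ by (\ref{equi}). For any other $k$ we have $|x-y|\geqslant|x|/2$ for all $x\in F_k$, so $\kappa(y,\gamma_k)\leqslant2^{n-\alpha}w_k$. Hence
\begin{equation}\label{bound}\kappa(y,\theta_m)\leqslant2^{n-\alpha}+3.\end{equation}
Now (\ref{orth}) with $\theta=\theta_m$ reads
\[\int\kappa(y,\theta_m)\,d\mu'(y)=\int\kappa(y,\theta_m)\,d\mu(y).\]
By (\ref{lim}) and (\ref{bound}), the right side tends to $\mu(\mathbb R^n)$. Fatou's lemma then shows that $\mu'$ is bounded, and so the left side tends to $\mu'(\mathbb R^n)$ by dominated convergence.\end{proof}

\begin{remark}\label{rem-mass}For $\mu$ carried by $\mathbb R^n\setminus F$, the lemma is contained in \cite[Theorem~3.22]{FZ1}, proved there by means of the integral representation of balayage and the Kelvin transform. See \cite{Z2} for a more general result. Testing against potentials which tend to $1$ is the method of \cite[Theorem~3.11]{FZ1}, where equilibrium measures of balls are used. Summing equilibrium measures of shells is familiar from the proof of Wiener's criterion.\end{remark}

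\section{A constrained minimum $\alpha$-Riesz energy problem}\label{sec-pr}

Let $p\geqslant2$, $I:=\{1,\dots,p\}$ and $I^+:=I\setminus\{p\}$. We fix the following data.
\begin{itemize}
\item[$\bullet$] A condenser $\mathbf A=(A_i)_{i\in I}$, where $A_p$ is closed and not $\alpha$-thin at infinity, and the $A_j$, $j\in I^+$, are Borel subsets of $D:=\mathbb R^n\setminus A_p$. From now on a prime denotes balayage onto $A_p$.
\item[$\bullet$] Masses $a_i\in(0,\infty)$, $i\in I$, with $a_p=\sum_{j\in I^+}a_j$.
\item[$\bullet$] Constraints $\xi^j\in\mathcal E^+(A_j)$, $j\in I^+$.
\item[$\bullet$] An external field $\mathbf f=(f_i)_{i\in I}$, where the $f_i:\mathbb R^n\to[-\infty,\infty]$ are Borel and
\begin{equation}\label{field}f_p=0\text{ \ n.e.\ on \ }A_p,\qquad\langle f_j^-,\xi^j\rangle<\infty\text{ \ for all \ }j\in I^+.\end{equation}
\end{itemize}
For a vector measure $\boldsymbol\mu=(\mu^i)_{i\in I}$ write $\bar\mu:=\sum_{j\in I^+}\mu^j$. Suppose that
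\begin{equation}\label{adm}\mu^i\in\mathcal E^+(A_i),\quad\mu^i(A_i)=a_i\quad(i\in I),\qquad\mu^j\leqslant\xi^j\quad(j\in I^+).\end{equation}
Then $\langle f_p,\mu^p\rangle=0$ by (\ref{field}), so the {\it $\mathbf f$-weighted energy\/} of $\boldsymbol\mu$ is
\begin{equation}\label{G}G(\boldsymbol\mu):=\|\bar\mu-\mu^p\|^2+2\sum_{j\in I^+}\,\langle f_j,\mu^j\rangle.\end{equation}
Each term here has a lower bound independent of $\boldsymbol\mu$, because $\langle f_j,\mu^j\rangle\geqslant-\langle f_j^-,\xi^j\rangle$. We call $\boldsymbol\mu$ {\it admissible\/} if (\ref{adm}) holds and $G(\boldsymbol\mu)<\infty$, and we denote by $G_*$ the infimum of $G$ over all admissible $\boldsymbol\mu$.

\begin{problem}\label{pr}Assuming $G_*<\infty$, find an admissible $\boldsymbol\lambda$ with $G(\boldsymbol\lambda)=G_*$.\end{problem}

\begin{remark}\label{rem-cases}This includes the problem of \cite[Section~5.2]{FZ}. There it is also assumed that $D$ is connected, that each $A_j$ is relatively closed in $D$, and that $\xi^j(A_j)>a_j$, while the field is of one of two kinds. Both satisfy (\ref{field}).

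In Case~I the $f_i$ are nonnegative and lower semicontinuous, and $f_p=0$ n.e.\ on $A_p$, so there is nothing to check. In Case~II, $f_j=-f_p=\kappa(\cdot,\zeta-\zeta')$ for some signed $\zeta\in\mathcal E$ carried by $D$. (This potential is defined off a Borel set of zero capacity, on which we set it equal to $0$.) It vanishes n.e.\ on $A_p$ by the definition of balayage, and $\langle|f_j|,\xi^j\rangle\leqslant\kappa(|\zeta|+|\zeta'|,\xi^j)<\infty$ by the Cauchy--Schwarz inequality.\end{remark}

\section{Main result}\label{sec-main}

We keep the assumptions of Section~\ref{sec-pr}. By Remark~\ref{rem-cases}, the following theorem contains \cite[Theorem~7.1]{FZ}.

\begin{theorem}\label{th-main}Suppose that $G_*<\infty$ and that $\xi^j(A_j)<\infty$ for all $j\in I^+$. Then Problem~{\rm\ref{pr}} has a solution, and every solution $\boldsymbol\lambda=(\lambda^i)_{i\in I}$ satisfies
\[\lambda^p=\Bigl(\sum_{j\in I^+}\,\lambda^j\Bigr)'.\]
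\end{theorem}

A constraint may be placed on the negative plate as well (cf.\ \cite[Theorem~7.7]{FZ}).

\begin{corollary}\label{cor}Under the hypotheses of Theorem~{\rm\ref{th-main}}, let $\sigma$ be a measure on $A_p$ with $\sigma\geqslant\bigl(\sum_{j\in I^+}\xi^j\bigr)'$. Then the additional requirement $\mu^p\leqslant\sigma$ changes neither the minimum value in Problem~{\rm\ref{pr}} nor the set of its solutions.\end{corollary}

\section{Proofs of Theorem~\ref{th-main} and Corollary~\ref{cor}}\label{sec-proof}

\subsection{Proof of Theorem~\ref{th-main}} Choose admissible $\boldsymbol\mu_k$ with $G(\boldsymbol\mu_k)\to G_*$. Apply Lemma~\ref{l-comp} to $(\mu_k^j)$ for each $j\in I^+$ in turn. After passing to a subsequence, we obtain measures $0\leqslant\lambda^j\leqslant\xi^j$ with
\begin{equation}\label{limits}\lambda^j(A_j)=a_j,\qquad\|\mu_k^j-\lambda^j\|\to0,\qquad\langle f_j,\lambda^j\rangle\leqslant\liminf_{k\to\infty}\,\langle f_j,\mu_k^j\rangle.\end{equation}
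Put $\bar\lambda:=\sum_{j\in I^+}\lambda^j$ and $\lambda^p:=\bar\lambda'$. By Lemma~\ref{l-mass}, $\lambda^p(A_p)=\sum_{j\in I^+}a_j=a_p$, so $\boldsymbol\lambda:=(\lambda^i)_{i\in I}$ satisfies (\ref{adm}). By (\ref{pyth}) with $\theta=\mu_k^p$ and the triangle inequality,
\[\|\bar\lambda-\lambda^p\|\leqslant\|\bar\lambda-\mu_k^p\|\leqslant\|\bar\mu_k-\mu_k^p\|+\|\bar\lambda-\bar\mu_k\|,\]
and the last term tends to $0$. Together with (\ref{G}) and (\ref{limits}), this gives
\[G(\boldsymbol\lambda)\leqslant\liminf_{k\to\infty}\,G(\boldsymbol\mu_k)=G_*<\infty.\]
Thus $\boldsymbol\lambda$ is admissible and solves Problem~\ref{pr}.

Now let $\boldsymbol\lambda$ be any solution, and replace $\lambda^p$ by $\bar\lambda'$. The new vector measure is admissible by Lemma~\ref{l-mass}, and its weighted energy is $G_*-\|\lambda^p-\bar\lambda'\|^2$ by (\ref{pyth}). Hence $\lambda^p=\bar\lambda'$.\qed

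\subsection{Proof of Corollary~\ref{cor}} It suffices to show that every solution $\boldsymbol\lambda$ to Problem~\ref{pr} satisfies $\lambda^p\leqslant\sigma$. Put $\bar\xi:=\sum_{j\in I^+}\xi^j$. Since $\bar\xi-\bar\lambda\in\mathcal E^+$ and balayage is additive,
\[\lambda^p=\bar\lambda'\leqslant\bar\lambda'+(\bar\xi-\bar\lambda)'=\bar\xi'\leqslant\sigma.\]
This proves the corollary.\qed

\section{An example}

\begin{example}As in the Introduction of \cite{FZ}, let $D$ be a bounded domain of Lebesgue measure $m_n(D)>1$, and take $p=2$, $A_1=D$, $A_2=\mathbb R^n\setminus D$, $a_1=a_2=1$ and $\xi^1=m_n|_D$. The plates touch along all of $\partial D$. Let $f_2=0$, and let $f_1$ be {\it any\/} Borel function which is Lebesgue integrable over $D$. Then (\ref{field}) holds, and $(\mu,\mu')$ with $\mu:=\xi^1/m_n(D)$ is admissible. By Theorem~\ref{th-main} the problem is solvable, although $f_1$ may be essentially unbounded from above and from below in every ball contained in $D$.\end{example}

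\end{document}
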